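\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ir}{{\rm i}}
\newcommand{\uno}{{\bf 1}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

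\title{Reducibility of the 1-d Schr\"odinger equation with unbounded
time quasiperiodic perturbations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bambusi and
Montalto on the reducibility of the harmonic and anharmonic oscillators
under unbounded electric and magnetic quasiperiodic forcing. It needs
one smoothing transformation, and neither functional calculus nor an
asymptotic expansion of the eigenvalues. The smallness threshold is
independent of the regularity required of the reducing map.
\end{abstract}

\section{Introduction}

This note concerns the equation
\begin{align}
\label{schro}
\ir\dot\psi&=H(\omega t)\psi\ ,\qquad x\in\R\ ,\\
\label{H}
H(\phi)&:=(-\ir\partial_x-\epsilon W_1(x,\phi))^2+V(x)+\epsilon W_0(x,\phi)\ ,
\qquad\phi\in\T^n\ ,
\end{align}
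in which $V$ is a single well of order $|x|^{2\ell}$, $\ell\ge1$, and the
real functions $W_0,W_1$ grow at most like $|x|^{\beta_0},|x|^{\beta_1}$.
Bambusi and Montalto \cite{BM} proved that if
\[
\beta_0<2\ell-1\ ,\qquad\beta_1<2\ell-2\ ,\qquad\beta_1\le\ell\ ,
\]
then for small $\epsilon$ and most $\omega$ a quasiperiodic unitary map turns
\eqref{schro} into a diagonal autonomous equation. The energy of the
particle therefore stays bounded for all times. Our purpose is to give a
simpler proof of this theorem.

Earlier results cover smoothing or bounded perturbations \cite{Com,DS},
perturbations of order at most $\ell-1$ \cite{BG,LY}, and classes of
pseudodifferential perturbations \cite{Bam1,Bam2}. The proof in \cite{BM}
rests on several of these and on other works. Its first smoothing theorem
comes from \cite{Bam2}, most of which is spent estimating the solution of
a homological equation through explicit quadratures. A second smoothing
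theorem comes from \cite{BGMR} and needs the spectral theory of Helffer and
Robert \cite{HR}. Functional calculus then shows that the normal form is a
smooth function of the energy, and the finitely differentiable KAM theorem
of \cite{Bam1} concludes. The harmonic case is referred to \cite{Bam2}.

None of these results is used here. Three observations replace them.
\begin{itemize}
\item[(a)] It is enough to work with symbols whose \emph{first} derivative
gains a power of the classical amplitude, with no further gain for higher
derivatives. Such symbols obey the elementary Weyl calculus, and Gronwall's
inequality shows that the classical flow preserves them.
\item[(b)] Time reversal allows one to correct a function of the classical
energy to an operator which commutes with $H_0=-\partial_{xx}+V$ up to a
smoothing remainder. One conjugation is then enough to reach the normal form.
\item[(c)] The Wronskian of two consecutive eigenfunctions gives both
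spectral facts that KAM theory needs: the gaps of $H_0$ are bounded below,
and the normal form is a Lipschitz function of the energy.
\end{itemize}
The final remainder decays rapidly in all its indices, so the KAM iteration
is short, and we include it.

The general plan of regularizing first and iterating afterwards is that of
\cite{PT,BBM,Bam1}. The gauge transformation and the elimination of time by
diagonal phases are taken from \cite{BM}, the averaging and the Lie series
from \cite{Bam1,Bam2}, and the use of a time dependent normal form from
\cite{BGMR,BM}. The iteration is a simple instance of the scheme of
\cite{BBM}, with nonresonance conditions that lose space derivatives as in
\cite{BBHM}. The flow estimate in (a) adapts the classical one for
potentials with bounded second derivatives \cite{Fuj}. Parity is a known way
to remove the obstruction in a homological equation, see e.g.\ \cite{IMR},
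and the monotone function used for (c) is Sonin's \cite[\S7.31]{Sze}.

Section \ref{stat} contains the statement and Section \ref{proof} the proof.
After the preliminaries of Subsection \ref{symb}, each of the Subsections
\ref{gauge}--\ref{kam} constructs one factor of the reducing map.

\section{Statement of the main result}\label{stat}

\begin{definition}
We write $g\in S^m_V$ if $g\in C^\infty(\R)$ and
$|\partial_x^kg|\le C_k\jx^{m-k}$ for all $k\ge0$, where $\jx=\sqrt{1+x^2}$.
\end{definition}

If $\ell=1$ we take $V=x^2$. If $\ell>1$ we assume that
$V\in S_V^{2\ell}$ is even and that, for some $c>0$,
\begin{equation}\label{V}
V'(x)\ne0\ \text{ for }x\ne0\ ,\qquad
xV'(x)\ge c|x|^{2\ell}\ \text{ for }|x|\ge1\ .
\end{equation}
This includes the potentials of \cite{BM}, which are symbols with an
expansion $V\sim|x|^{2\ell}+\cdots$ in homogeneous terms. Subtracting a
constant, we assume $V(0)=0$.

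Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of
$H_0:=-\partial_{xx}+V$ and $e_j$ its real normalized eigenfunctions, which
are alternately even and odd by Sturm's theorem. Matrices are always taken
in this basis. Dirichlet--Neumann bracketing at $x=\pm j^{1/(\ell+1)}$ gives
\begin{equation}\label{weyl}
\lambda_j\asymp j^{\frac{2\ell}{\ell+1}}\ .
\end{equation}

\begin{definition}
For $s\in\R$, $\cH^s$ is the space with norm
$\|(1+H_0)^{s\frac{\ell+1}{2\ell}}u\|_{L^2}\asymp(\sum j^{2s}|u_j|^2)^{1/2}$.
Bounded operators from $\cH^{s}$ to $\cH^{s'}$ form the space
$\cB(\cH^{s};\cH^{s'})$.
\end{definition}

The frequency $\omega$ varies in $\Omega:=[1,2]^n$.

\begin{theorem}\label{main}
Let $W_i\in C^\infty(\T^n;S_V^{\beta_i})$, $i=0,1$, be real valued, with
\[
\beta:=\max\{\beta_0,\beta_1+1,0\}<2\ell-1\ ,\qquad\beta_1\le\ell\ .
\]
Put $\beta':=\beta$, except when $\beta_1=-1$ and $\beta_0\le0$, in which
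case $\beta'$ is any positive number. There are $C,\epsilon_*>0$ and, for
$|\epsilon|<\epsilon_*$, a closed set $\Omega(\epsilon)\subset\Omega$ with
the following property. For $\omega\in\Omega(\epsilon)$ there is a family
$U_\omega(\phi)$ of unitary operators in $L^2$ such that
$\psi=U_\omega(\omega t)\varphi$ transforms \eqref{schro} into
$\ir\dot\varphi=\diag(\lambda_j^\infty)\varphi$, where the
$\lambda_j^\infty(\omega,\epsilon)$ are real constants and
\begin{equation}\label{dla}
|\lambda_j^\infty-\lambda_j|\le C|\epsilon|\,j^{\frac{\beta}{\ell+1}}\ .
\end{equation}
Moreover:
\begin{itemize}
\item[1.] $|\Omega\setminus\Omega(\epsilon)|\le C|\epsilon|^{1/2}$.
\item[2.] On every $\cH^s$, $U_\omega(\phi)^{\pm1}$ is uniformly bounded and
strongly continuous in $\phi$. For every $r$ there is $s_r$ such that
$U_\omega\in C^r(\T^n;\cB(\cH^{s+s_r};\cH^s))$ for all $s$.
\item[3.] For all $s$,
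$\|U_\omega(\phi)-\uno\|_{\cB(\cH^{s+\beta'/(\ell+1)};\cH^s)}
\le C_s|\epsilon|^{1/2}$.
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
This is Theorem 2.4 of \cite{BM}, with a smaller loss in item 3 and with a
threshold $\epsilon_*$ that does not depend on $s$ and $r$. Two details of
the formulation in \cite{BM} need correcting. The continuity without loss
asserted there ($r=s_0=0$) must be understood in the strong topology. In the
exceptional case $\beta_1=-1$, $\beta_0\le0$, item 3 is asserted there with
$\beta'=0$, and this is false. Remark \ref{examples} gives an example for
each point.
\end{remark}

\begin{remark}
When $\beta_0>0$, the proof only uses the bounds $|W_0|\le C\jx^{\beta_0}$ and
$|\partial_x^kW_0|\le C_k\jx^{\beta_0-1}$, $k\ge1$, and the same bounds for
the $\phi$ derivatives. So it also covers $W_0=\jx^\mu\cos(x-\phi_1)$ with
$\mu<2\ell-2$. Oscillating potentials are treated by other methods, and in
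other ranges, in \cite{LW,HW}.
\end{remark}

\section{Proof}\label{proof}

The substitution $\psi=U(\omega t)\varphi$ replaces a Hamiltonian $H$ by
\[
U_*H:=U^{-1}HU-\ir U^{-1}\,\omega\cdot\partial_\phi U\ .
\]
Such identities are meant on Schwartz functions. We assume
$0<|\epsilon|\le1$ and put
\[
\gamma:=|\epsilon|^{1/2}\ ,\qquad
\Omega_0:=\{\omega\in\Omega:\dist(\omega\cdot k,2\Z)\ge\gamma|k|^{-n-1}
\ \ \forall k\in\Z^n\setminus\{0\}\}\ .
\]
We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $\epsilon$. For
functions of $\omega$ we use the algebra norm
$|f|_\gamma:=\sup|f|+\gamma\Lip f$. Then
$|\Omega\setminus\Omega_0|\lesssim\gamma$ and, on $\Omega_0$,
\begin{equation}\label{div}
\Big|\frac{\gamma}{\omega\cdot k}\Big|_\gamma+
\Big|\frac{\gamma}{e^{\ir\pi\omega\cdot k}-1}\Big|_\gamma
\lesssim|k|^{2n+3}\ ,\qquad k\ne0\ .
\end{equation}

\emph{Symbols and operators may depend on $\phi\in\T^n$, $\omega\in\Omega_0$
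and $\epsilon$. Saying that they belong to a space means that they are smooth
in $\phi$ and that, for each seminorm of the space, each $\phi$ derivative is
bounded in $|\cdot|_\gamma$, uniformly in $\phi$ and $\epsilon$.} A bar
denotes the average over $\phi$.

\begin{definition}
An operator is \emph{smoothing} if it belongs to $\cB(\cH^{-s};\cH^s)$ for
all $s$. A unitary family $U$ is \emph{admissible} if $U^{\pm1}$ is uniformly
bounded on each $\cH^s$ and if for each $r$ there is $s_r$ such that, for all
$s$, $U^{\pm1}$ is $C^r$ in $\phi$ with values in $\cB(\cH^{s+s_r};\cH^s)$,
with derivatives uniformly bounded in $|\cdot|_\gamma$.
\end{definition}

Products of admissible families are admissible, and $U^{-1}RU$ is smoothing
when $R$ is smoothing and $U$ is admissible. By density, an admissible family
is strongly continuous on each $\cH^s$.

\subsection{Symbols}\label{symb}

Put $h_0:=\xi^2+V(x)$ and
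$\Lambda:=(1+h_0)^{1/2\ell}\asymp\jx+|\xi|^{1/\ell}$. A \emph{weight} is a
function $\rho=\Lambda^a\jx^{a'}$.

\begin{definition}
We write $p\in S(\rho)$ if, for all $k_1,k_2\ge0$,
\[
|\partial_\xi^{k_1}\partial_x^{k_2}p|\lesssim\rho\,\Lambda^{-(\ell-1)k_1}\ ,
\]
and $p\in\Sigma(\rho)$ if this holds with an extra factor $\Lambda^{-1}$
whenever $k_1+k_2\ge1$. We put $S^a:=S(\Lambda^a)$ and
$\Sigma^a:=\Sigma(\Lambda^a)$, and write $p\equiv q$ if $p-q\in\bigcap_aS^a$.
\end{definition}

Thus $S(\rho/\Lambda)\subset\Sigma(\rho)\subset S(\rho)$, and $p\in\Sigma(\rho)$
has $\partial_xp\in S(\rho\Lambda^{-1})$,
$\partial_\xi p\in S(\rho\Lambda^{-\ell})$. One has $h_0\in\Sigma^{2\ell}$ and
$\Lambda^a\in\Sigma^a$. Series of symbols whose orders tend to $-\infty$ are
summed modulo $\equiv$ by Borel's lemma. Its usual proof applies, with cutoffs
depending on $\Lambda$ only, because a family of symbols is controlled by
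countably many seminorms.

Let $p^w$ be the Weyl quantization of $p$, and put
\[
p\,\sharp_t\,q:=e^{\frac t{2\ir}(\partial_\xi\partial_y-\partial_x\partial_\eta)}
p(x,\xi)q(y,\eta)\big|_{y=x,\,\eta=\xi}\ ,\qquad\sharp:=\sharp_1\ .
\]
We use two textbook facts \cite[Theorems 4.18 and 4.23]{Zw}. Let $\rho,\rho'$
be order functions, i.e.\
$\rho(\zeta)\le C\langle\zeta-\zeta'\rangle^N\rho(\zeta')$ on $\R^2$; weights
are order functions since $\Lambda$ and $\jx$ are Lipschitz.
\begin{itemize}
\item If all derivatives of $p$ are $O(\rho)$ and all those of $q$ are
$O(\rho')$, then all derivatives of $p\,\sharp_t\,q$ are $O(\rho\rho')$,
uniformly for $|t|\le1$, and $p^wq^w=(p\,\sharp\,q)^w$.
\item If all derivatives of $p$ are bounded, then $p^w$ is bounded in $L^2$
(Calder\'on--Vaillancourt).
\end{itemize}
In both cases each bound depends on finitely many derivatives. We put
$\{p;q\}:=\partial_\xi p\,\partial_xq-\partial_xp\,\partial_\xi q$, and denote by
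$\{p;q\}_M$ the symbol of $\ir[p^w,q^w]$.

\begin{lemma}\label{calc}
\begin{itemize}
\item[(i)] $S(\rho)\,\sharp_t\,S(\rho')\subset S(\rho\rho')$ and
$\Sigma(\rho)\,\sharp\,\Sigma(\rho')\subset\Sigma(\rho\rho')$.
\item[(ii)] If $p\in\Sigma(\rho)$ and $q\in\Sigma(\rho')$, then
$p\,\sharp\,q-pq$ and $\{p;q\}_M$ belong to
$S(\rho\rho'\Lambda^{-\ell-1})\subset\Sigma(\rho\rho'\Lambda^{-\ell})$.
\item[(iii)] $\cM p:=\{h_0;p\}_M-\{h_0;p\}$ maps $\Sigma^a$ to
$\Sigma^{a+1-\ell}$, reverses the parity in $\xi$, and vanishes if $\ell=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Leibniz's rule for $\sharp_t$ gives (i). Since $q\,\sharp\,p=p\,\sharp_{-1}\,q$,
(ii) follows from (i) by integrating
\[
\partial_t(p\,\sharp_t\,q)=\tfrac1{2\ir}
(\partial_\xi p\,\sharp_t\,\partial_xq-\partial_xp\,\sharp_t\,\partial_\xi q)\ .
\]
The term $\xi^2$ does not contribute to $\cM$, and Taylor's formula in $t$ gives
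\[
\cM p=\frac1{16}\int_{-1}^1(1-|t|)^2\;V'''\,\sharp_t\,\partial_\xi^3p\;dt\ .
\]
Here $V'''\in S^{2\ell-2}$ and $\partial_\xi^3p\in S^{a-3\ell+2}$, so
$\cM p\in S^{a-\ell}\subset\Sigma^{a+1-\ell}$. The reflection $\xi\mapsto-\xi$
exchanges $\sharp_t$ and $\sharp_{-t}$, which gives the statement on parity.
\end{proof}

\begin{lemma}\label{sob}
If $p\in S^a$, then $p^w\in\cB(\cH^{s+a/(\ell+1)};\cH^s)$ for all $s$.
\end{lemma}

\begin{proof}
Let $A:=1+H_0=(\Lambda^{2\ell})^w$. By Lemma \ref{calc},
$\Lambda^{-2\ell}\,\sharp\,\Lambda^{2\ell}=1+r$ with $r\in S^{-\ell-1}$, so
\[
p^wA^{-k}=(p\,\sharp\,\Lambda^{-2\ell})^wA^{-(k-1)}-(p\,\sharp\,r)^wA^{-k}\ .
\]
By induction on the order, starting from $a\le0$, $p^wA^{-k}$ is bounded if
$k\ge0$ is an integer and $a\le2\ell k$. Applying this to products with powers
of $A$ and to adjoints, we find that $A^hp^wA^{-h-k}$ is bounded for
$p\in S^{2\ell k}$, $h,k\in\Z$ and $|h|$ large. Interpolation gives all real
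$h$. The three lines theorem for $p\Lambda^\zeta$, whose seminorms grow
polynomially in ${\rm Im}\,\zeta$, gives all real $k$.
\end{proof}

In particular $\bigcap_s\cH^s$ is the Schwartz space. The next lemma is of a
standard type, cf.\ \cite{MR}.

\begin{lemma}\label{flow}
Let $\chi\in\Sigma^{\ell+1}$ be real. Then $X:=\chi^w$ is essentially
selfadjoint and $e^{-\ir tX}$ is admissible, uniformly for $|t|\le1$. If also
$\chi/\gamma\in S^a$, then
$\|e^{-\ir X}-\uno\|_{\cB(\cH^{s+a/(\ell+1)};\cH^s)}\lesssim\gamma$.
\end{lemma}

\begin{proof}
Let $N:=(1+H_0)^k$ with $k\ge1$ an integer. Its symbol is in $\Sigma^{2\ell k}$,
so Lemmas \ref{calc} and \ref{sob} give
\[
\|Xu\|\lesssim\|Nu\|\ ,\qquad|\langle[X,N]u,u\rangle|\lesssim\|N^{1/2}u\|^2\ .
\]
These are the hypotheses of Nelson's commutator theorem
\cite[Theorem X.37]{RS}, which states that $X$ is then essentially selfadjoint
on any core of $N$. The compression $X_J$ of $X$ to
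${\rm span}(e_1,\dots,e_J)$ obeys the same commutator bound, so
$\|N^{1/2}e^{-\ir tX_J}u\|\le e^{C|t|}\|N^{1/2}u\|$ by Gronwall's inequality.
Since $X_J\to X$ on a core, the groups converge strongly and the bound passes
to $e^{-\ir tX}$. Duality and interpolation give boundedness on every $\cH^s$.
The other claims follow from Duhamel's formula
\[
e^{-\ir tX}-e^{-\ir tX'}=-\ir\int_0^te^{-\ir t'X}(X-X')e^{-\ir(t-t')X'}dt'\ .
\]
Indeed each derivative in $\phi$, or difference in $\omega$, inserts one
operator mapping $\cH^{s+1}$ to $\cH^s$, and the last claim is the case $X'=0$.
\end{proof}

\subsection{Reduction of $W_1$}\label{gauge}

We fix $m\in(0,2\ell-1)$ and the gain $\delta>0$ as follows:
\[
m:=\beta\ \text{ if }\beta>0\ ,\qquad
\delta:=\begin{cases}\min\{2\ell-1-m,\ \ell-1\}&\text{if }\ell>1\ ,\\
1-m&\text{if }\ell=1\ .\end{cases}
\]
If $\beta=0$ we take $m>0$ so small that $m\le\delta$. When $m<1$, the
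derivative of a function in $S^m_V$ need not be $O(\Lambda^{m-1})$ near $x=0$.
To allow for this we put
\[
\sigma:=\max\{1-m,0\}<1\ ,\qquad w:=(\Lambda/\jx)^\sigma\ ,\qquad
\Sigma^a_w:=\Sigma(\Lambda^aw)\ .
\]
Then $S^m_V\subset\Sigma^m_w$ and $\Sigma^a\subset\Sigma^a_w\subset S^{a+1}$.

\begin{lemma}\label{mag}
Let $b:=\int_0^xW_1(y,\phi)\,dy$. Then $U^{(1)}:=e^{\ir\epsilon b}$ is
admissible, satisfies item 3 of Theorem \ref{main}, and
\[
U^{(1)}_*H=H_0+\epsilon W\ ,\qquad
W:=W_0+\omega\cdot\partial_\phi b\in\Sigma_w^m\cap S^{\beta'}\ ,\qquad
\overline W=\overline{W_0}\in S^\beta\ .
\]
\end{lemma}

\begin{proof}
One has $e^{-\ir\epsilon b}(-\ir\partial_x-\epsilon W_1)e^{\ir\epsilon b}
=-\ir\partial_x$ and $b\in S_V^m\cap S_V^{\beta'}$. The case $\beta_1=-1$ is
the one in which $b$ may grow logarithmically. Since $\beta_1\le\ell$, also
$b\in\Sigma^{\ell+1}$, and Lemma \ref{flow} applies to $\chi=-\epsilon b$.
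\end{proof}

\subsection{The smoothing theorem}\label{smo}

Let $\Phi^t$ be the flow of $\dot x=2\xi$, $\dot\xi=-V'(x)$. By \eqref{V},
every orbit other than the origin is a closed level curve of $h_0$, with a
period $T$ that depends smoothly on the point. Put
$\Psi^\theta:=\Phi^{\theta T}$. Let $\kappa$ be a smooth function of $h_0$,
equal to $0$ for $h_0\le1$ and to $1$ for $h_0\ge2$, and define
\[
\Pi p:=\kappa\int_0^1p\circ\Psi^\theta\,d\theta\ ,\qquad
Qp:=\kappa T\int_0^1(\theta-\tfrac12)\,p\circ\Psi^\theta\,d\theta\ .
\]
Since $T\{h_0;p\circ\Psi^\theta\}=\partial_\theta(p\circ\Psi^\theta)$, an
integration by parts gives
\begin{equation}\label{class}
\{h_0;\Pi p\}=0\ ,\qquad\{h_0;Qp\}=\kappa p-\Pi p\equiv p-\Pi p\ .
\end{equation}
The reflection $\iota(x,\xi)=(x,-\xi)$ satisfies
$\Psi^\theta\circ\iota=\iota\circ\Psi^{1-\theta}$. Hence $\Pi p$ is even in
$\xi$, $\Pi$ annihilates odd symbols, and $Q$ reverses parity.

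\begin{lemma}\label{aver}
$\Pi$ maps $\Sigma_w^a$ to $\Sigma^a$ and $S^a$ to $S^a$. $Q$ maps
$\Sigma_w^a$ to $\Sigma^{a+1-\ell}$ and $S^a$ to $S^{a+1-\ell}$.
\end{lemma}

\begin{proof}
Consider an orbit of energy $E=V(q)\ge1$, and let $L\asymp q$ be the value of
$\Lambda$ on it. By \eqref{V}, $E-V(x)\gtrsim q^{2\ell-1}(q-|x|)$ for
$|x|\le q$. Since $\sigma<1$,
\[
L^{1-\ell}\lesssim\frac{2q}{\sqrt E}\le T\lesssim\int_0^Tw\circ\Phi^t\,dt
=\int_{-q}^q\frac{w\,dx}{\sqrt{E-V(x)}}\lesssim L^{1-\ell}\ .
\]
Therefore
\begin{equation}\label{per}
T\asymp L^{1-\ell}\ ,\qquad\int_0^1w\circ\Psi^\theta\,d\theta\lesssim1\ .
\end{equation}

Keeping $L$ fixed, use the coordinates $y=(x,L^{1-\ell}\xi)$ and the time
$u=L^\ell t$. On the orbit, the estimates defining $S(\rho)$ read
$|\partial_y^\alpha p|\lesssim\rho$, and those defining $\Sigma(\rho)$ have an
extra factor $1/L$ for $|\alpha|\ge1$. The period becomes
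$\tau=L^\ell T\asymp L$, and the vector field becomes
$F(y)=L^{-1}(2y_2,-L^{2-2\ell}V'(y_1))$. On the orbit,
\[
|F|\asymp1\ ,\qquad|\partial_y^\alpha F|\lesssim1/L\quad(|\alpha|\ge1)\ .
\]
Let $G(u,y)$ be the flow of $F$. Gronwall's inequality, applied to the
successive variational equations for $0\le u\le\tau$, bounds
$\partial_y^\alpha G$ for $|\alpha|\ge1$, uniformly in $L$. Since
$\partial_uG=F(G)$, all derivatives of $G$ of positive order in $(u,y)$ are
bounded.

Now apply $\partial_y^\alpha$ to the identity $G(\tau(y),y)=y$. This expresses
$F(y)\,\partial_y^\alpha\tau$ through derivatives of $G$ and lower derivatives
of $\tau$, all of positive order. As $|F|\asymp1$, induction gives
$|\partial_y^\alpha\tau|\lesssim1$ for $|\alpha|\ge1$. Consequently
$\kappa T\in\Sigma^{1-\ell}$, and all derivatives of positive order of
$\Psi^\theta(y)=G(\theta\tau(y),y)$ are bounded. By the chain rule,
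$p\circ\Psi^\theta$ satisfies the same estimates as $p$, with
$\rho\circ\Psi^\theta$ in place of $\rho$. It remains to integrate in $\theta$,
using $\Lambda\circ\Psi^\theta=\Lambda$ and \eqref{per}.
\end{proof}

We turn to the quantum homological equation. Put
$\cL:=\omega\cdot\partial_\phi+\{h_0;\cdot\}_M$.

\begin{lemma}\label{hom}
There are maps $\cX,\cZ$, linear modulo $\equiv$ and preserving real symbols,
such that for all $a$ and $p\in\Sigma_w^a$
\[
\gamma\cX p\in\Sigma^{a+1-\ell}\ ,\quad\cZ p\in\Sigma^a\ ,\quad
\{h_0;\cZ p\}_M\equiv0\ ,\quad\cD p:=p-\cL\cX p-\cZ p\in\Sigma^{a-\delta}\ .
\]
In particular $\cL\cX p\in\Sigma_w^a$. Moreover $\gamma\cX$ preserves each
$S^a$, and $\cZ p$ differs from $\Pi p$ (from $\Pi\bar p$ if $\ell=1$) by an
element of $\Sigma^{a-\delta}$.
\end{lemma}

\begin{proof}
Let $\ell>1$. Put $\cX:=Q$, $z_0:=\Pi p$ and $z_{k+1}:=-Q\cM z_k$. Then
$z_k\in\Sigma^{a-2k(\ell-1)}$, and $z_k$ is even in $\xi$ because $Q$ and $\cM$
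both reverse parity. So $\cM z_k$ is odd, $\Pi\cM z_k=0$, and \eqref{class}
gives $\{h_0;z_{k+1}\}\equiv-\cM z_k$. Hence
$\{h_0;z_0+\dots+z_k\}_M\equiv\cM z_k$, and $\cZ p:=\sum_kz_k$ satisfies
$\{h_0;\cZ p\}_M\equiv0$. Finally
\[
\cD p\equiv(\Pi p-\cZ p)-\cM Qp-\omega\cdot\partial_\phi Qp\in\Sigma^{a+1-\ell}\ .
\]

Let $\ell=1$. Now $\cM=0$ and $\Phi^t$ is a rotation of period $\pi$. Expand
$p=\sum p_ke^{\ir k\cdot\phi}$ and put
\[
\cZ p:=\Pi\bar p\ ,\qquad
\cX p:=Q\bar p+\sum_{k\ne0}\frac{e^{\ir k\cdot\phi}}{e^{\ir\pi\omega\cdot k}-1}
\int_0^\pi e^{\ir t\omega\cdot k}\,p_k\circ\Phi^t\,dt\ .
\]
The operator $\ir\omega\cdot k+\{h_0;\cdot\}$ acts on the integrand as
$\partial_t$, so $\cD p=(1-\kappa)\bar p\equiv0$. The estimates follow from
\eqref{per}, \eqref{div} and the rapid decay of $p_k$.
\end{proof}

\begin{theorem}[Smoothing theorem]\label{smoothing}
There are an admissible $U^{(2)}$ satisfying item 3 of Theorem \ref{main}, a
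real symbol $z\in\Sigma^m\cap S^{\beta'}$ with $\bar z\in S^\beta$, and a
smoothing $R$ such that
\[
U^{(2)}_*(H_0+\epsilon W)=H_0+\epsilon z^w+\epsilon R\ ,\qquad
\{h_0;z\}_M\equiv0\ .
\]
\end{theorem}

\begin{proof}
We look for $U^{(2)}=e^{-\ir X}$ with $X=\chi^w$, $\chi=\epsilon\cX p$ and
$p\in\Sigma_w^m$ real. Then $\chi/\gamma\in\Sigma^{m+1-\ell}$, so Lemma
\ref{flow} applies. By Lemma \ref{calc}(ii), $\ad_\chi:=\{\chi;\cdot\}_M$
lowers the order in the scale $\Sigma_w^a$ by $2\ell-1-m\ge\delta$. This is
where the hypothesis $\beta<2\ell-1$ is needed. Duhamel's formula gives
\[
U^{(2)}_*(H_0+\epsilon W)=H_0+\epsilon\,e^{\ir X}We^{-\ir X}
-\epsilon\int_0^1e^{\ir tX}(\cL\cX p)^we^{-\ir tX}dt\ .
\]
Expand the conjugations by Taylor's formula to order $N$. The remainders are
integrals of operators $e^{\ir tX}r_N^we^{-\ir tX}$ with
$r_N\in\Sigma_w^{m-N\delta}$. A fixed number of derivatives in the parameters
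costs a loss independent of $N$, and $N$ is arbitrary. So the right hand side
is $H_0+\epsilon f^w+\epsilon R$, with $R$ smoothing and
\[
f\equiv\sum_{k\ge0}\ad_\chi^k\Big(\frac W{k!}-\frac{\cL\cX p}{(k+1)!}\Big)
\equiv\cZ p+W+\cT(p)-p\ ,
\]
where
\[
\cT(p):=\cD p+\sum_{k\ge1}\ad_\chi^k\Big(\frac W{k!}-\frac{\cL\cX p}{(k+1)!}\Big)\ .
\]
It suffices to solve $p\equiv W+\cT(p)$ and to put $z:=\cZ p$.

One has $\cT(0)\equiv0$ and, for $p,p'\in\Sigma^m_w$ and $a\le m$,
\begin{equation}\label{contr}
p-p'\in\Sigma_w^a\quad\Longrightarrow\quad\cT(p)-\cT(p')\in\Sigma_w^{a-\delta}\ .
\end{equation}
For $\cD$ this is Lemma \ref{hom}. The difference of the $k$-th terms is a sum
of $k$-fold brackets, each containing $\chi-\chi'\in\Sigma^{a+1-\ell}$ or
$\cL\cX(p-p')\in\Sigma_w^a$, so it lies in $\Sigma_w^{a-k\delta}$. By
\eqref{contr}, the iterates $p^{(0)}=0$, $p^{(\nu+1)}=W+\cT(p^{(\nu)})$ satisfy
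$p^{(\nu+1)}-p^{(\nu)}\in\Sigma_w^{m-\nu\delta}$. Borel's lemma gives $p$ with
$p-p^{(\nu)}\in\Sigma_w^{m-\nu\delta}$ for all $\nu$, and \eqref{contr} shows
that $p$ is a solution.

It remains to check that $z,\chi/\gamma\in S^{\beta'}$ and $\bar z\in S^\beta$.
If $\beta>0$ this is clear, since $m=\beta$. If $\beta=0$, then
$p-W\in\Sigma_w^{m-\delta}\subset\Sigma^0_w$. Thus, modulo $S^0$, $\chi/\gamma$
equals $\pm\gamma\cX W$ and $z$ equals $\Pi W$ (or $\Pi\overline W$), and Lemmas
\ref{mag}, \ref{aver} and \ref{hom} give the claim.
\end{proof}

\subsection{Elimination of time and preparation for KAM theory}\label{eli}

The following lemma and \eqref{weyl} are all that we need to know about the
spectrum of $H_0$.

\begin{lemma}\label{wron}
There is a smooth function $B(x)$, with $0\le B\le1$ and $B'$ compactly
supported, such that for all large $j$
\begin{equation}\label{gapB}
(\lambda_{j+1}-\lambda_j)\,|\langle Be_j,e_{j+1}\rangle|
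\gtrsim j^{\frac{\ell-1}{\ell+1}}\ .
\end{equation}
In particular $\inf_j(\lambda_{j+1}-\lambda_j)>0$.
\end{lemma}

\begin{proof}
Let $j$ be large and $V(q)=\lambda_j$, so that $q\asymp j^{1/(\ell+1)}$ and
$\lambda_j\asymp q^{2\ell}$. For a fixed $f\in C_c^\infty$ and $E\geq1$, the
function $u=fe^{\ir\sqrt Ex}$ satisfies $\|(H_0-E)u\|\lesssim\sqrt E\|u\|$.
Taking $E=(\lambda_j+\lambda_{j+1})/2$ gives the rough bound
\begin{equation}\label{rough}
\lambda_{j+1}-\lambda_j\lesssim q^\ell\ .
\end{equation}

The function $\cE_j:=(e_j')^2+(\lambda_j-V)e_j^2$ satisfies $\cE_j'=-V'e_j^2$,
so it is largest at $x=0$. By the eigenvalue equation and \eqref{V},
\[
2\|e_j'\|^2=\int\cE_j=\int xV'e_j^2\ge c\int Ve_j^2-C
=c(\lambda_j-\|e_j'\|^2)-C\ ,
\]
whence $\|e_j'\|^2\gtrsim q^{2\ell}$. Since $\cE_j\le(e_j')^2$ for $|x|\ge q$,
we also have $\int\cE_j\le2q\,\cE_j(0)+\|e_j'\|^2$. Thus
$\cE_j(0)\gtrsim q^{2\ell-1}$.

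Let $\cW:=e_j'e_{j+1}-e_je_{j+1}'$ and $P:=(\cE_j(0)\cE_{j+1}(0))^{1/2}$. One of
the two eigenfunctions is even and the other is odd, so
\[
|\cW(0)|\asymp q^{-\ell}P\gtrsim q^{\ell-1}\ .
\]
For $|x|\le1$ we have $e_j^2\lesssim q^{-2\ell}\cE_j(0)$, and likewise for
$e_{j+1}$. Hence \eqref{rough} gives
\[
|\cW'|=(\lambda_{j+1}-\lambda_j)|e_je_{j+1}|\lesssim q^{-\ell}P\lesssim|\cW(0)|\ .
\]
So $|\cW-\cW(0)|\le|\cW(0)|/2$ on an interval $I\ni0$ independent of $j$. Let
$B$ increase from $0$ to $1$ within $I$. Then the left hand side of
\eqref{gapB} equals $|\int B\cW'|=|\int B'\cW|\ge|\cW(0)|/2$.
\end{proof}

\begin{lemma}\label{time}
There is an admissible $U^{(3)}$ satisfying item 3 of Theorem \ref{main} such
that
\[
U^{(3)}_*(H_0+\epsilon z^w+\epsilon R)=\diag(\lambda_j+\epsilon\bar z_j)+R_0\ ,
\]
where $R_0$ is selfadjoint, $R_0/\epsilon$ is smoothing, and the real numbers
$\bar z_j(\omega)$ satisfy
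\begin{equation}\label{lip}
|\bar z_j|\lesssim j^{\frac\beta{\ell+1}}\ ,\qquad
|\bar z_i-\bar z_j|_\gamma\lesssim|\lambda_i-\lambda_j|\ .
\end{equation}
\end{lemma}

\begin{proof}
Put $z_j:=\langle z^we_j,e_j\rangle$ and $Z:=\diag(z_j)$. The matrix of
$[H_0,z^w]$, which is $(\lambda_i-\lambda_j)(z^w)_{ij}$, decays rapidly in $i$
and $j$. Since the gaps are bounded below, $z^w-Z$ is smoothing.

The first bound in \eqref{lip} follows from $\bar z\in S^\beta$. For the second,
note that $B\in\Sigma^1$, so $\{z;B\}_M\in S^{m-\ell}\subset S^{\ell-1}$ and
\[
|z_{j+1}-z_j|_\gamma\,|\langle Be_j,e_{j+1}\rangle|
=|\langle[Z,B]e_j,e_{j+1}\rangle|_\gamma\lesssim j^{\frac{\ell-1}{\ell+1}}\ .
\]
Comparison with \eqref{gapB} gives
$|z_{j+1}-z_j|_\gamma\lesssim\lambda_{j+1}-\lambda_j$ for large $j$, and hence
for all $j$. Now sum over $j$ and average over $\phi$.

Let $c_j$ be the solution with zero average of
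$\omega\cdot\partial_\phi c_j=z_j-\bar z_j$. By \eqref{div},
$|\epsilon\,\partial_\phi^\alpha c_j|_\gamma\lesssim\gamma j^{\beta'/(\ell+1)}$
for all $\alpha$. So $U^{(3)}:=\diag(e^{-\ir\epsilon c_j})$ is admissible and
satisfies item 3. It replaces $Z$ by $\diag(\bar z_j)$, and
$R_0=\epsilon\,(U^{(3)})^{-1}(R+z^w-Z)U^{(3)}$.
\end{proof}

\subsection{KAM iteration and end of the proof}\label{kam}

For a matrix $F(\phi)$ with Fourier coefficients $F_{ij}(k)$, and $s\ge0$, put
\[
\|F\|_s:=\sum_{i,j,k}(i+j+|k|)^s\,|F_{ij}(k)|_\gamma\ ,
\]
where $|\cdot|_\gamma$ refers to the set of frequencies under consideration.
The family $F$ is smoothing exactly when each of these norms is bounded
uniformly in $\epsilon$. The weight $i+j+|k|$ is at least $2$ and is subadditive
under products. Hence the norms are submultiplicative, and
$\|F_1\cdots F_r\|_s\le r^s\sum_l\|F_l\|_s\prod_{l'\ne l}\|F_{l'}\|_0$. Summing
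the exponential series, we get for $\|Y\|_0\le1$
\begin{equation}\label{tame}
\|e^{-Y}Fe^Y-F\|_s\le C_s(\|Y\|_0\|F\|_s+\|Y\|_s\|F\|_0)\ .
\end{equation}

\begin{theorem}\label{KAM}
For small $\epsilon$ there are a closed set $\Omega(\epsilon)\subset\Omega_0$
with $|\Omega_0\setminus\Omega(\epsilon)|\lesssim\gamma$ and, on it, a unitary
family $U^{(4)}$ with $\|U^{(4)}-\uno\|_s\le C_s\gamma$ for all $s$, such that
\[
U^{(4)}_*\big(\diag(\lambda_j+\epsilon\bar z_j)+R_0\big)=\diag(\lambda_j^\infty)\ ,
\qquad|\lambda_j^\infty-\lambda_j-\epsilon\bar z_j|\lesssim|\epsilon|\ .
\]
\end{theorem}

\begin{proof}
Put $N_\nu:=2^\nu$, $\tau:=n+3$, $g:=2\tau+2$ and $a:=2g+2$. Starting from
$\mu^0_j:=\lambda_j+\epsilon\bar z_j$, we construct Hamiltonians
$\diag(\mu_j^\nu)+R_\nu$ on decreasing closed sets $\Omega_\nu$, with
\begin{equation}\label{ind}
\|R_\nu\|_0\le K|\epsilon|N_\nu^{-a}\ ,\qquad
|\mu_j^{\nu+1}-\mu_j^\nu|_\gamma\le\|R_\nu\|_0\ .
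\end{equation}
The constant $K$ is chosen below, and $\epsilon$ is then taken small in terms of
$K$. The other constants in the inductive step do not depend on $K$.

\emph{The step.} Assume that the construction has reached the index $\nu$, and
drop this index. By \eqref{lip}, \eqref{ind} and the lower bound on the gaps,
for small $\epsilon$,
\begin{equation}\label{mu}
|\mu_i-\mu_j|\ge\tfrac12|\lambda_i-\lambda_j|\ ,\qquad
\Lip(\mu_i-\mu_j)\le\tfrac1{12\sqrt n}|\lambda_i-\lambda_j|\ .
\end{equation}
Split $R=R^d+R^<+R^>$. Here $R^d$ contains the coefficients with $i=j$ and
$k=0$, $R^<$ the other ones with $i+j+|k|\le N$, and $R^>$ the rest. Put
$d_{ijk}:=\omega\cdot k+\mu_i-\mu_j$, and let $\Omega_{\nu+1}$ be the subset of
$\Omega_\nu$ on which $|d_{ijk}|\ge\gamma N^{-\tau}$ for all the indices of
$R^<$. For these indices $\Lip d_{ijk}\lesssim N^2$ by \eqref{weyl}, so
$|1/d_{ijk}|_\gamma\lesssim\gamma^{-1}N^g$ on $\Omega_{\nu+1}$. The matrix
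$Y_{ij}(k):=-R^<_{ij}(k)/d_{ijk}$ is skew-adjoint, and
\[
\big[\diag(\mu_j)-\ir\omega\cdot\partial_\phi,\,Y\big]=-R^<\ ,\qquad
\|Y\|_s\le C\gamma^{-1}N^g\|R\|_s\ .
\]
Therefore $(e^Y)_*(\diag(\mu_j)+R)=\diag(\mu_j)+R^d+R_+$, where
\[
R_+=R^>+(e^{-Y}Re^Y-R)-\int_0^1(e^{-tY}R^<e^{tY}-R^<)\,dt\ .
\]
We take $\mu_j^{\nu+1}:=\mu_j^\nu+R_{jj}(0)$ and $R_{\nu+1}:=R_+$.

\emph{The estimates.} By \eqref{ind},
$\theta_\nu:=\gamma^{-1}N_\nu^g\|R_\nu\|_0\le K\gamma2^{-\nu}$. If $K\gamma$ is
small, then $\|Y_\nu\|_0\le1$ and $\sum\theta_\nu\le1$, and \eqref{tame} gives
\[
\|R_{\nu+1}\|_s\le\|R_\nu^>\|_s+C_s\theta_\nu\|R_\nu\|_s\ .
\]
We use this twice. First, $\|R_\nu\|_s\le e^{C_s}\|R_0\|_s\le K_s|\epsilon|$ for
all $s$, with $K_s$ independent of $\nu$ and $K$. Second, since
$\|R^>\|_0\le N^{-a}\|R\|_a$,
\[
\|R_{\nu+1}\|_0\le(K_a+C_0K^2\gamma)\,|\epsilon|N_\nu^{-a}\ .
\]
Choosing $K:=2^{a+1}K_a$ and $C_0K\gamma\le2^{-a-1}$ gives \eqref{ind} at
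$\nu=0$ and closes the induction. By the Cauchy--Schwarz inequality,
\[
\|R_\nu\|_s\le(\|R_\nu\|_0\|R_\nu\|_{2s})^{1/2}\le C_s|\epsilon|N_\nu^{-g-1}\ ,
\qquad\text{so}\qquad\|Y_\nu\|_s\le C_s\gamma2^{-\nu}\ .
\]
Hence, on $\Omega(\epsilon):=\bigcap\Omega_\nu$, $R_\nu\to0$ and
$U^{(4)}:=e^{Y_0}e^{Y_1}\cdots$ converges in every norm, while
$\mu_j^\nu\to\lambda_j^\infty$ uniformly in $j$. The stated identity and bounds
follow by passing to the limit.

\emph{The measure.} For $k=0$ and small $\gamma$, no frequency is removed, by
\eqref{mu} and Lemma \ref{wron}. Let $k\ne0$, and suppose that $|d_{ijk}|<1$
somewhere on $\Omega_\nu$. Then \eqref{mu} gives first
$|\lambda_i-\lambda_j|\le6\sqrt n|k|$ and then $\Lip(\mu_i-\mu_j)\le|k|/2$. So
$|d_{ijk}(\omega)-d_{ijk}(\omega')|\ge|\omega-\omega'|/2$ whenever
$\omega-\omega'$ is parallel to $k$. By Fubini's theorem each triple $(i,j,k)$
removes a set of measure $O(\gamma N^{-\tau})$. There are $O(N^{n+2})$ triples,
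so $|\Omega_\nu\setminus\Omega_{\nu+1}|\lesssim\gamma2^{-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $U_\omega:=U^{(1)}U^{(2)}U^{(3)}U^{(4)}$. By Lemmas \ref{mag} and \ref{time}
and Theorems \ref{smoothing} and \ref{KAM},
$(U_\omega)_*H=\diag(\lambda_j^\infty)$ on $\Omega(\epsilon)$, and item 1 holds.
The bound \eqref{dla} follows from \eqref{lip} and Theorem \ref{KAM}. Each of
the four factors is admissible and satisfies item 3, so the same is true of
their product. This gives items 2 and 3.
\end{proof}

\begin{remark}\label{examples}
We give the examples announced in Remark \ref{compare}. For
$\omega\in\Omega(\epsilon)$ the numbers $\lambda_j^\infty+\omega\cdot k$ are
pairwise distinct, by \eqref{ind} and $a>\tau$. So the collection of lines
spanned by the vectors $U_\omega(\phi)e_j$ is the same for every reducing map.

(i) Let $V=x^6$, $W_0=0$, $W_1=\cos\phi_1$. Then $m=1$, $\delta=2$ and
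$\Pi W=0$, so $z,\chi/\gamma\in S^0$ and
$U_\omega=e^{\ir\epsilon x\cos\phi_1}(\uno+O(\gamma))$ in $\cB(L^2;L^2)$. Since
$e_j^2$ spreads over a length of order $j^{1/4}$, the lines are not
equicontinuous in $\phi$. Thus no reducing map is norm continuous on $L^2$.

(ii) Let $V=x^2$, $W_0=0$, $W_1=\jx^{-1}$. Then $\beta=0$, $b={\rm arsinh}\,x$,
and the lines are spanned by $e^{\ir\epsilon b}e_j$. As $b$ is odd, every
coefficient of this vector is at most
$\max\{\|\cos(\epsilon b)e_j\|,\|\sin(\epsilon b)e_j\|\}$. The density $e_j^2$
is concentrated where $|b|=\frac12\log j+O(1)$. If $\epsilon\to0$ and
$|\epsilon|\log j\to\pi/2$, both norms tend to $2^{-1/2}$. Thus no reducing map
tends to $\uno$ in $\cB(L^2;L^2)$.
\end{remark}

\end{document}
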